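\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{question}[theorem]{Question}

\numberwithin{equation}{section}

\newcommand{\T}{\mathbb{T}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\diam}{\operatorname{diam}}

\begin{document}
\title[Indecomposability in Manifolds]{Characterizing Indecomposable
  Continua in Manifolds From Their Complements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{indecomposable continuum, complementary domain, crosscut,
double-pass condition, Julia set}
\subjclass[2020]{Primary: 54F15; Secondary: 57K20, 37F20}

\begin{abstract}
  We show that a continuum $X$ in a closed surface $S$ is indecomposable
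  iff it satisfies the double-pass condition of Curry, Mayer and
  Tymchatyn for cuts made of $3-\chi(S)$ generalized crosscuts. This
  number is optimal for every $S$. In particular, Curry's conjecture that
  one crosscut suffices fails on every closed surface except the sphere.
  We also give a characterization valid in manifolds of all dimensions:
  $X$ is indecomposable iff near each of its points there are small
  crosscuts all of whose shadows are nearly dense in $X$. Finally, we
  answer a question of Curry, Mayer and Tymchatyn by showing that no
  proper indecomposable subcontinuum of a rational Julia set has interior
  in the Julia set.
\end{abstract}

\maketitle

\section{Introduction}

By a \emph{continuum} we mean a nonempty compact connected metric space.
It is \emph{indecomposable} if no two of its proper subcontinua cover it.
Throughout, $X$ is a nondegenerate continuum in a locally compact metric
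absolute neighborhood retract (ANR) $M$. For instance, $M$ may be a
manifold of any dimension, compact or not, a locally finite polyhedron, or
the Hilbert cube. The components of $M\setminus X$ are the
\emph{complementary domains} of $X$. We write $B_r(\cdot)$ for open
$r$-neighborhoods, and take limits of compact sets in the Hausdorff metric
$H_d$. A compact set $L\subset X$ is \emph{$\epsilon$-dense} if
$H_d(L,X)<\epsilon$. Homology and cohomology have coefficients in
$\mathbb Z_2$. The letter $S$ denotes a closed connected surface,
orientable or not, and
\[ h=2-\chi(S)=\dim H_1(S). \]

Curry, Mayer and Tymchatyn \cite{CMT} found a condition on complementary
domains which holds exactly when a continuum in the sphere is
indecomposable. Curry \cite{Curry} conjectured that the same condition
works on all closed surfaces, and proved this for continua which are not
the boundary of a complementary domain. We determine what happens for all
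continua in all closed surfaces, and then remove the restriction on the
ambient dimension. We begin with the definitions of \cite{CMT,Curry},
extended to allow several crosscuts at once.

\begin{definition}
  Let $U$ be a complementary domain of $X$. A \emph{generalized crosscut}
  of $U$ is an open arc $A\subset U$ which is closed in $U$. It is a
  \emph{crosscut} if $\overline A$ is an arc with both endpoints in $X$.
\end{definition}

\begin{definition}
  Let $X\subset S$. A \emph{cut of order $k$} in $U$ is a union $\Gamma$
  of at least one and at most $k$ pairwise disjoint generalized crosscuts
  of $U$. The components $V$ of $U\setminus\Gamma$ are its \emph{crosscut
  neighborhoods}, and the sets $\overline V\cap\partial U$ are its
  \emph{shadows}.
\end{definition}

\begin{definition}
  A sequence $(U_n)_{n=1}^\infty$ of complementary domains of
  $X\subset S$, with repetitions allowed, satisfies the \emph{double-pass
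  condition of order $k$} if, whenever $\Gamma_n$ is a cut of order $k$ in
  $U_n$ for each $n$, one can choose shadows $T_n$ of $\Gamma_n$ with
  $\lim T_n=X$.
\end{definition}

The condition of \cite{CMT,Curry} is the one of order $1$, and the main
theorem of \cite{CMT} is the case $\chi(S)=2$, $k=1$ of our first result.

\begin{theorem}[Characterization Theorem for Surfaces]\label{surf}
  Let $S$ be a closed surface and $k\ge1$.
  \begin{enumerate}
  \item If $k\ge 3-\chi(S)$, then a continuum $X\subset S$ is
    indecomposable if and only if some sequence of its complementary
    domains satisfies the double-pass condition of order $k$.
  \item If $k<3-\chi(S)$, then $S$ contains a decomposable continuum whose
    complement is an open disk $U$ such that the constant sequence $(U)$
    satisfies the double-pass condition of order $k$.
  \end{enumerate}
\end{theorem}

Thus no fixed order serves for all surfaces, and in higher dimensions an
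arc does not cut a domain at all. To obtain one condition for all ambient
spaces, we view a crosscut neighborhood as a surface spanning the crosscut.

\begin{definition}\label{membrane}
  Let $X\subset M$ and let $A$ be a crosscut of $U$. A \emph{membrane}
  spanning $A$ is a proper map $g:\Sigma\to U$, where $\Sigma$ is a
  connected surface with boundary and $g$ takes $\partial\Sigma$
  homeomorphically onto $A$. Its \emph{shadow} is
  $\overline{g(\Sigma)}\cap\partial U$. A point $x\in X$ is a
  \emph{double-pass point} if, for each $\epsilon>0$, the ball
  $B_\epsilon(x)$ contains a crosscut $A$ of a complementary domain such
  that some membrane spans $A$, and every membrane spanning $A$ has an
  $\epsilon$-dense shadow.
\end{definition}

\begin{theorem}[Characterization Theorem for Manifolds]\label{man}
  Let $X$ be a nondegenerate continuum in a manifold of any dimension or,
  more generally, in a locally compact ANR. The following are equivalent.
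  \begin{enumerate}
  \item $X$ is indecomposable.
  \item Every point of $X$ is a double-pass point.
  \item The set of double-pass points is somewhere dense in $X$.
  \end{enumerate}
  If $X$ has even one double-pass point, then $X$ is indecomposable or is
  the union of two indecomposable continua.
\end{theorem}

On a surface, membranes give nothing beyond the usual shadows. If $A$
separates $U$ and $V$ is a crosscut neighborhood, then the inclusion of
$V\cup A$ is a membrane. Conversely, the mod $2$ degree of a membrane is
locally constant on $U\setminus A$ and changes across $A$, so $A$ separates
$U$ and the image of the membrane contains a crosscut neighborhood. Hence
Theorem~\ref{man} says in the plane that \emph{$X$ is indecomposable iff
each of its points is the limit of a sequence of crosscuts both of whose
shadows converge to $X$}. No generalized crosscuts are needed.

The work in \cite{CMT} was motivated by complex dynamics. In
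Section~\ref{sec:julia} we answer both parts of \cite[Question 4.1]{CMT}
in the negative, by showing that a rational Julia set has no proper
indecomposable subcontinuum with interior. Consequently a single
double-pass point makes a connected Julia set indecomposable.

\section{Partial and Prior Results}

\subsection{Brief History}
The classical recognition theorems share one conclusion.

\begin{theorem}[Kuratowski \cite{Kur}, Rutt \cite{Rutt}, Burgess
  \cite{Bur}]\label{classical}
  Suppose that a plane continuum $X$ is the boundary of three
  complementary domains, or the impression of a prime end of a
  complementary domain, or the limit of the boundaries of a sequence of
  distinct complementary domains. Then $X$ is indecomposable or is the
  union of two indecomposable continua.
\end{theorem}

The last assertion of Theorem~\ref{man} is an analogue of Rutt's theorem in
all dimensions. We will derive it from the following intrinsic result. A
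union is \emph{essential} if no term is contained in the union of the
others.

\begin{theorem}[Burgess {\cite[Theorem 1]{Bur}}]\label{burgess}
  A decomposable continuum which is not an essential union of three
  subcontinua is the union of two indecomposable continua.
\end{theorem}

The double-pass condition was introduced in \cite{CMT} to exclude the
second alternative in Theorem~\ref{classical}. Curry extended Burgess's
part of Theorem~\ref{classical} to closed surfaces, and obtained the
closest predecessor of Theorem~\ref{surf}.

\begin{theorem}[Curry \cite{Curry}]\label{curry}
  Suppose $X\subset S$ is not the boundary of any complementary domain.
  Then $X$ is indecomposable if and only if some sequence of its
  complementary domains satisfies the double-pass condition of order $1$.
\end{theorem}

We will recover this theorem along the way. Two of our devices come from
these papers: closing up an arc of the complement through a disk which
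misses one half of a decomposition \cite{CMT}, and bounding the number of
such loops by the genus \cite{Curry}.

We use the following facts freely; see \cite{Kur,Nad}. A continuum is
indecomposable iff all its proper subcontinua are nowhere dense. The
\emph{composant} of a point is the union of the proper subcontinua
containing it. A nondegenerate indecomposable continuum has uncountably
many composants, and these are pairwise disjoint, connected, dense and of
first category. In a compact metric space, each component has a basis of
open and closed neighborhoods, and the components meeting a given closed
set have closed union.

\subsection{Membranes}
Our first lemma is the usual Mittag-Leffler argument.

\begin{lemma}\label{stable}
  Let $N\subset M$ be an open neighborhood of a continuum $Y$. There is an
  open set $N^*$, with $Y\subset N^*\subset N$, having the following
  property. If $\beta$ is a path in $N^*$ with endpoints in $Y$, then
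  every neighborhood of $Y$ contains a path $\beta'$ with the same
  endpoints such that the cycle $\beta+\beta'$ is null-homologous in $N$.
\end{lemma}

\begin{proof}
  For a connected open neighborhood $W$ of $Y$ with compact closure in
  $N$, let $I(W)$ be the image of $H_1(W)$ in $H_1(N)$. Since $N$ has the
  homotopy type of a CW complex, $I(W)$ is finite dimensional. Let $N^*$
  minimize this dimension. Any neighborhood of $Y$ contains such a
  $W\subset N^*$, and $I(W)=I(N^*)$. Join the endpoints of $\beta$ by a
  path $\beta''$ in $W$. The class of $\beta+\beta''$ in $H_1(N)$ is
  represented by a loop in $W$, which we attach to $\beta''$ to obtain
  $\beta'$.
\end{proof}

\begin{lemma}\label{span}
  Let $Y$ be a subcontinuum of $X$, with $N$ and $N^*$ as above. Every
  crosscut $A\subset N^*$ with endpoints in $Y$ is spanned by a membrane
  whose image lies in $N$.
\end{lemma}

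\begin{proof}
  Put $N_0=N$ and $N_j=N\cap B_{1/j}(Y)$ for $j\geq 1$, and let $\beta_0$
  parametrize $\overline A$. By Lemma~\ref{stable} there are paths
  $\beta_j$ in $N_j^*$, all with the same endpoints, such that
  $\beta_j+\beta_{j+1}$ is null-homologous in $N_j$. A loop which is
  null-homologous mod $2$ is a product of squares in the fundamental
  group. So the loop formed by $\beta_j$ and $\beta_{j+1}$ extends to a
  map into $N_j$ of a compact surface $\Sigma_j$ with one boundary circle.

  Delete from $\partial\Sigma_j$ the two points at which the paths are
  joined, and glue $\Sigma_j$ to $\Sigma_{j+1}$ along the open arc
  parametrizing $\beta_{j+1}$. We obtain a surface $\Sigma'$ and a map
  $g:\Sigma'\to N$ taking $\partial\Sigma'$ homeomorphically onto $A$. A
  compact subset of $M\setminus X$ meets only finitely many $N_j$, and
  misses the images of the deleted points, so its preimage is compact. The
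  restriction of $g$ to the component of $g^{-1}(M\setminus X)$ containing
  $\partial\Sigma'$ is therefore a membrane.
\end{proof}

\begin{lemma}\label{join}
  The shadow of a membrane spanning $A$ contains a continuum joining the
  endpoints of $A$.
\end{lemma}

\begin{proof}
  Otherwise the shadow of $g:\Sigma\to U$ is the union of disjoint compact
  sets $T_0$ and $T_1$, each containing an endpoint. Choose a continuous
  $v:M\to[0,1]$ with compact support such that $v=i$ near $T_i$. Then
  $\overline{g(\Sigma)}\cap v^{-1}[\frac14,\frac34]$ is a compact subset
  of $U$, so its preimage in $\Sigma$ is compact. Give $\Sigma$ a smooth
  structure and let $u$ be a smooth function within $\frac18$ of
  $v\circ g$. Let $c\in(\frac38,\frac58)$ be a regular value of both $u$
  and $u|_{\partial\Sigma}$. Then $u^{-1}(c)$ is a compact $1$-manifold.
  It has an odd number of boundary points, since $u-c$ has opposite signs
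  near the two ends of $\partial\Sigma$. This is impossible.
\end{proof}

\subsection{Necessary Conditions}

\begin{theorem}\label{necman}
  If $X\subset M$ is indecomposable, then every $x\in X$ is a double-pass
  point.
\end{theorem}

\begin{proof}
  Fix $\epsilon>0$. The family $\mathcal K$ of subcontinua of $X$ which
  are not $\epsilon$-dense is compact. Let $Z\subset X$ be a finite
  $\epsilon/2$-dense set. Every member of $\mathcal K$ lies in
  $X\setminus B_{\epsilon/2}(z)$ for some $z\in Z$. The components
  containing $x$ of these finitely many sets are nowhere dense in $X$.
  Hence there is an open ball $B$ meeting $X$ whose closure misses $x$ and
  all members of $\mathcal K$ containing $x$. By compactness of
  $\mathcal K$, there is $\delta\in(0,\epsilon)$ such that $B$ misses
  $B_\delta(x)$ and all members of $\mathcal K$ which meet $B_\delta(x)$.
  By Lemma~\ref{span} with $Y=X$, we may also assume that every crosscut
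  whose closure lies in $B_\delta(x)$ is spanned by a membrane.

  Since composants are dense and $M$ is locally arcwise connected, there
  is an arc $I\subset B_\delta(x)$ from $x$ to a point $y$ of another
  composant. No subcontinuum of $X\setminus B$ contains both points, so
  $X\setminus B$ is the union of disjoint compact sets $C\ni x$ and
  $C'\ni y$. A subarc of $I$ which is minimal with respect to meeting both
  $C$ and $C'$ is the closure of a crosscut $A$. By Lemma~\ref{join}, the
  shadow of any membrane spanning $A$ contains a continuum $L\subset X$
  joining the endpoints of $A$. As $L$ meets $C$ and $C'$, it meets $B$.
  It also meets $B_\delta(x)$, so $L\notin\mathcal K$, and the shadow is
  $\epsilon$-dense.
\end{proof}

We now turn to cuts in surfaces. By the Schoenflies theorem a generalized
crosscut is locally flat. So it meets the closures of at most two crosscut
neighborhoods of a cut containing it, and lies in each closure that it
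meets.

\begin{lemma}\label{finite}
  A cut of order $k$ in a complementary domain $U$ of $X\subset S$ has at
  most $2k$ crosscut neighborhoods. Its shadows cover $\partial U$, and
  each has at most $h+k+1$ components.
\end{lemma}

\begin{proof}
  The first two claims follow from the preceding remark. For the third we
  use \v Cech cohomology with compact supports. Since $X\cup\Gamma$ is a
  continuum, $H^1_c(S\setminus(X\cup\Gamma))$ injects into $H^1(S)$. Thus
  $\dim H^1_c(V)\le h$ for each crosscut neighborhood $V$. The set
  $V^*=\overline V\cap U$ is obtained by adding at most $k$ open arcs to
  $V$. If $T$ is the shadow of $V$, the exact sequences
  \[ H^1_c(V)\to H^1_c(V^*)\to H^1_c(V^*\setminus V),\qquad
     H^0(\overline V)\to H^0(T)\to H^1_c(V^*) \]
  give $\dim H^0(T)\le h+k+1$.
\end{proof}

\begin{theorem}\label{necsurf}
  If $X\subset S$ is indecomposable, then it has a sequence $(U_n)$ of
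  complementary domains with $\lim\partial U_n=X$. Any such sequence
  satisfies the double-pass condition of every order.
\end{theorem}

\begin{proof}
  The existence of $(U_n)$, first shown in \cite{CMT,Curry}, is immediate
  from Theorem~\ref{necman}. Let $\Gamma_n$ be a cut of order $k$ in
  $U_n$. By Lemma~\ref{finite}, $\partial U_n$ is the union of continua
  $L_{n,1},\dots,L_{n,r}$, each contained in a shadow, with $r$
  independent of $n$. Number them so that $L_{n,1}$ is closest to $X$.
  Along any subsequence for which all $r$ sequences converge, the limits
  are continua covering $X$, so one of them equals $X$. Hence
  $\lim L_{n,1}=X$, and the shadows containing these continua also
  converge to $X$.
\end{proof}

\section{The Characterization Theorems}

\subsection{Examples}
The first example shows that Curry's conjecture cannot hold as stated. The
second shows that the failure persists for simply connected domains, and
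proves Theorem~\ref{surf}(2).

\begin{example}
  Let $X$ be an essential simple closed curve in the torus. Its complement
  $U$ is an annulus, each end of which accumulates on all of $X$. A
  generalized crosscut joining the two ends does not separate $U$. Any
  other misses a neighborhood of one end. In both cases some shadow is
  $X$, so this circle satisfies the double-pass condition of order $1$.
\end{example}

\begin{example}\label{sharp}
  Let $h\ge1$ and $m=h+1$. We construct a decomposable $X\subset S$, with
  complement an open disk $U$, such that every cut of order $h$ in $U$ has
  $X$ as a shadow.

  Join two disks by a band, and add $h$ further bands from the first disk
  to the second, so that the resulting surface has connected boundary and
  is orientable exactly when $S$ is. In the nonorientable case, attach
  each new band with the twist that keeps the boundary connected. In the
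  orientable case, add the bands in pairs: the first splits the boundary
  into two circles, each running along both disks, and the second rejoins
  them. Cap off the boundary and collapse each band to a point. The result
  is $S$, containing closed disks $D_1$ and $D_2$ which meet in exactly
  $m$ boundary points. The rest of $S$ is the interior of a $2m$-gon whose
  sides lie alternately on $\partial D_1$ and $\partial D_2$.

  Lewis \cite{Lew} constructed a pseudo-arc $K$ in the sphere in which any
  two accessible points lie in different composants. It is indecomposable,
  nowhere dense and nonseparating. Take an $m$-od meeting $K$ exactly in
  its endpoints, thicken it to a disk which still meets $K$ only in those
  points, and let $D$ be the closure of the complement of this disk. Then
  $K\subset D$, and $\partial D\setminus K$ consists of $m$ crosscuts of
  the complement of $K$. Each cuts off a crosscut neighborhood inside $D$,
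  which we call a \emph{pocket}. By Lemma~\ref{join}, every pocket
  accumulates on all of $K$.

  Map $D$ homeomorphically onto $D_i$ so that $K\cap\partial D$ goes onto
  $D_1\cap D_2$, and let $K_i$ be the image of $K$. Put $X=K_1\cup K_2$.
  Its complement $U$ is the $2m$-gon, less its vertices, with a pocket
  attached along each side. So $U$ is an open disk.

  Suppose that $\Gamma$ is a cut of order $k$ in $U$ and that no shadow
  equals $X$. We show that $k\ge m$. Let $L$ be a subcontinuum of $X$ not
  containing $K_i$. Either $L\subset K_i$, or by boundary bumping every
  component of $L\cap K_i$ meets the finite set $K_1\cap K_2$. In both
  cases $L\cap K_i$ is nowhere dense in $K_i$. By Lemma~\ref{finite}, a
  shadow which does not contain $K_i$ is therefore nowhere dense in $K_i$.

  Let $W_1$ be the closure of the union of the crosscut neighborhoods
  whose shadows do not contain $K_2$. Let $W_2$ be the closure of the
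  union of the others; their shadows do not contain $K_1$. There are then
  open disks $B_i\subset\Int D_i$ which meet $K_i$ and miss $W_{3-i}$. The
  set $\Gamma'=U\cap W_1\cap W_2$ is a union of at most $k$ of the
  crosscuts. It misses $B_1\cup B_2$, and it meets every path in $U$ from
  $B_1$ to $B_2$.

  Each pocket in $D_i$ meets $B_i$, so it contains a half-open arc in
  $B_i$ which runs to a point of $K_i$. Extend these arcs through the
  sides of the polygon to form a star with $2m$ legs, closed in $U$ and
  centered in the polygon. By the Schoenflies theorem we may identify $U$
  with $\mathbb R^2$ so that the legs are straight rays from the origin.
  Outside a large disk they lie alternately in $B_1$ and $B_2$. Hence
  $\Gamma'$ has unbounded intersection with each of the $2m$ sectors. But
  $\Gamma'$ has at most $2k$ ends, and each end eventually stays in one
  sector, since it cannot cross the legs outside the disk. Thus
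  $2k\ge2m$.
\end{example}

\subsection{Proof of the Characterization Theorem for Surfaces}
We show how to cut the complementary domains of a decomposable continuum.
Fix a Riemannian metric on $S$, and put $\T=\mathbb R/\mathbb Z$. Given a
map $\psi:\T\times(0,\eta]\to S$, we say that $t\in\T$ \emph{lands} if
$\psi^*(t)=\lim_{y\to0}\psi(t,y)$ exists. The next lemma is proved by the
classical length--area method.

\begin{lemma}\label{collar}
  Each complementary domain $U$ of $X\subset S$ contains a compact
  connected surface $F$ such that $U\setminus\Int F$ is a finite union of
  disjoint collars $\psi(\T\times(0,\eta])$, one attached to each boundary
  circle of $F$ along $\psi(\T\times\{\eta\})$, with the following
  property. For every $\epsilon>0$, all sufficiently small $y$, and all
  $t\in\T$, there are landing parameters $t_-\in(t-y,t)$ and
  $t_+\in(t,t+y)$ with
  \begin{equation}\label{near}
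    d(\psi(t,y),\psi^*(t_\pm))<\epsilon.
  \end{equation}
\end{lemma}

\begin{proof}
  A sufficiently short simple closed curve in $S$ bounds a disk whose
  diameter tends to $0$ with the length of the curve. If the curve lies in
  $U$ and the disk has diameter less than $\diam X$, then the disk misses
  the connected set $X$. So it lies in $U$, and it is the only side of the
  curve that does.

  As in Lemma~\ref{finite}, $H_1(U)\cong H^1_c(U)$ is finite dimensional.
  Hence $U$ is homeomorphic to the interior of a compact surface
  \cite{Ric}, and its ends have disjoint annular neighborhoods. Each is
  the image of a conformal embedding $\psi$ of $\T\times(y_0,y_1)$, with
  the end at $y_0\ge-\infty$. Suppose $y_0=-\infty$. Since $S$ has finite
  area, the Cauchy--Schwarz inequality gives circles
  $\psi(\T\times\{y\})$, with $y\to-\infty$, whose lengths tend to $0$.
  They bound small disks in $U$. This is absurd, because one side of such
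  a circle in $U$ is not relatively compact and the other contains a fixed
  open set. So we may take $y_0=0$. Choose $\eta\in(0,y_1)$, and remove
  the sets $\psi(\T\times(0,\eta))$ from $U$ to obtain $F$.

  Let $\mu(y)$ be the area of $\psi(\T\times(0,2y))$, so that
  $\mu(y)\to0$ as $y\to0$. Consider the square $(t-y,t+y)\times(0,2y)$. By
  Cauchy--Schwarz, its left and right halves each contain a full vertical
  segment whose image has length at most $\sqrt{2\mu(y)}$. Likewise its
  upper and lower halves contain such horizontal segments. The vertical
  segments give landing parameters $t_\pm$. The four segments enclose a
  rectangle $R$ about $(t,y)$, and $\psi(R)$ is a disk in $U$ whose
  boundary has length at most $4\sqrt{2\mu(y)}$. By the first paragraph,
  $\diam\psi(R)\to0$ uniformly in $t$. This proves \eqref{near}.
\end{proof}

We identify the parameter circle of each collar with the corresponding
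boundary circle of $F$, and call $\psi(\{t\}\times(0,\eta])$ the \emph{ray}
of $t\in\partial F$. Landing points lie in $X$.

Suppose now that $X=X_1\cup X_2$ with $X_1,X_2$ proper subcontinua. Choose
open disks $B_1,B_2$ with disjoint closures such that $B_i$ meets $X$ and
$\overline{B_i}$ misses $X_{3-i}$. We also require that
\begin{equation}\label{small}
  B_2\subset N^*,\quad\text{where $N^*$ is given by Lemma~\ref{stable}
  for $Y=X_2$ and $N=S$.}
\end{equation}
For a complementary domain $U$, let $E_i\subset\partial F$ be the set of
parameters which land in $B_i$. The \emph{alternation number} of a boundary
circle of $F$ is the supremum of the integers $a\geq0$ for which it
contains points $p_1,q_1,\dots,p_a,q_a$ in cyclic order, with $p_j\in E_1$
and $q_j\in E_2$. Let $a(U)$ be the sum of the alternation numbers of these
circles, and put $k(U)=\max(a(U),1)$.

\begin{lemma}\label{count}
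  Summing over all complementary domains, $\sum_U(k(U)-1)\le h$.
\end{lemma}

\begin{proof}
  We use the mod $2$ intersection number $\alpha\cdot\beta$ of two paths,
  neither of which passes through an endpoint of the other. It is additive
  and vanishes for disjoint paths, and on cycles it depends only on
  homology classes.

  \emph{Claim.} Let $\alpha$ be a path with endpoints in $X\cap B_1$ which
  otherwise misses $X$. Let $\sigma\subset B_2$ be an arc with endpoints
  in $X$. Then $\alpha\cdot\sigma=0$.

  The compact set $\alpha\cap\sigma$ lies in finitely many components of
  $\sigma\setminus X$, so we may assume that $\sigma$ is the closure of a
  crosscut. Its endpoints lie in $X_2$, and $X_2$ misses
  $\alpha\cup\overline{B_1}$. By \eqref{small} there is a path $\sigma'$
  missing $\alpha\cup\overline{B_1}$ such that $\sigma+\sigma'$ is a
  null-homologous cycle. Close up $\alpha$ by a path $\kappa$ in $B_1$.
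  Then $\alpha\cdot\sigma=(\alpha+\kappa)\cdot(\sigma+\sigma')=0$, which
  proves the claim.

  Take finitely many domains $U$, and finite alternating configurations on
  some of their boundary circles, with at most one configuration per
  circle. In each of these domains, list all the chosen points of $E_1$ as
  $p_0,\dots,p_{r(U)}$. It suffices to show that $\sum r(U)\le h$.

  For $1\le j\le r(U)$, let $\alpha_j$ run from the landing point of $p_0$
  up its ray, through $F$, and down the ray of $p_j$ to its landing point.
  Let $q,q'$ be the chosen points of $E_2$ just before and after $p_j$ on
  its circle; they may coincide. Let $\tau_j$ run from the landing point
  of $q$ up to height $\eta/2$, horizontally past $p_j$ to the ray of
  $q'$, and down to the landing point of $q'$. Index these paths
  consecutively over all the chosen domains. Then
  $\alpha_i\cdot\tau_j=\delta_{ij}$.

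  Close $\tau_j$ to a loop $\ell_j$ by an arc, or a constant path, in
  $B_2$. By the claim, $\alpha_i\cdot\ell_j=\delta_{ij}$. All the loops
  $\ell_j$ miss the continuum $X_1$, which contains the endpoints of
  $\alpha_i$. So $\alpha_i$ can be closed to a loop $\hat\alpha_i$ by a
  path missing every $\ell_j$. Now $\hat\alpha_i\cdot\ell_j=\delta_{ij}$,
  and therefore the $\sum r(U)$ loops $\hat\alpha_i$ are linearly
  independent in $H_1(S)$.
\end{proof}

\begin{lemma}\label{cut}
  Each complementary domain $U$ has a cut of order $k(U)$ such that every
  shadow meets one of $B_1$, $B_2$ in at most one point.
\end{lemma}

\begin{proof}
  Since $B_i$ is open, \eqref{near} has two consequences.
  \begin{enumerate}
  \item[(a)] Each point of $E_i$ is a limit of points of $E_i$ from both
    sides.
  \item[(b)] If an open interval or circle $I\subset\partial F$ misses
    $E_i$, then the closure of $\psi(I\times(0,\eta])$ misses $X\cap B_i$.
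  \end{enumerate}
  Indeed, in (b), if $t\in I$ and $y$ is less than half the length of $I$,
  then one of $t_\pm$ lies in $I$.

  We color $\partial F$ with colors $1$ and $2$. A circle with alternation
  number $0$ misses some $E_{3-i}$, and we give it color $i$. On a circle
  with alternation number $a\ge1$, which is finite by Lemma~\ref{count},
  take a configuration $p_1,q_1,\dots,p_a,q_a$. By maximality, no point of
  $E_2$ precedes a point of $E_1$ in $[p_j,q_j]$. By (a), the point
  $\sup(E_1\cap[p_j,q_j])$ lies strictly between $p_j$ and $q_j$. Treat
  $[q_j,p_{j+1}]$ in the same way, with the roles of $E_1$ and $E_2$
  exchanged. We obtain $2a$ \emph{division points}. The open intervals
  between them can be colored alternately so that those of color $i$ miss
  $E_{3-i}$.

  Suppose first that $a(U)\ge1$. Cut off each interval of color $1$ by an
  arc in $F$ parallel to it. This uses $k(U)$ disjoint arcs, and the
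  remaining piece of $F$ is connected. For each circle entirely of color
  $1$ in turn, replace the first arc by its band sum with a parallel copy
  of that circle, running the band through the remaining piece. That piece
  stays connected at each step. In the end, each complementary component
  of the arcs meets $\partial F$ in only one color.

  Extend the arcs by the rays of the division points. This gives a cut of
  order $k(U)$. Each crosscut neighborhood consists of a piece of $F$ and
  finitely many sets $\psi(I\times(0,\eta])$, where all the $I$ have the
  same color $i$. By (b), its shadow misses $B_{3-i}$.

  If $a(U)=0$, choose a landing parameter $t$ and a continuous function
  $\delta:(0,\eta]\to(0,\frac14)$ so small that
  $d(\psi(s,y),\psi(t,y))\le y$ whenever $|s-t|\le\delta(y)$. Reverse the
  color of the interval $|s-t|<\delta(\eta)$. Proceed as before with these
  two division points, but extend the arc along the curves
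  $s=t\pm\delta(y)$ instead of along rays. The cusp between these curves
  accumulates in $X$ only at $\psi^*(t)$, so it adds just one point to a
  shadow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{surf}]
  Part (2) is Example~\ref{sharp}, and the necessity in (1) is
  Theorem~\ref{necsurf}. For sufficiency, let $X$ be decomposable and let
  $(U_n)$ be any sequence of complementary domains. Give $U_n$ the cut
  from Lemma~\ref{cut}. By Lemma~\ref{count}, it is a cut of order
  $h+1=3-\chi(S)\le k$. Both sets $X\cap B_i$ are infinite and open in
  $X$, so a compact set sufficiently close to $X$ has at least two points
  in each. Hence no sequence of shadows of these cuts converges to $X$.
\end{proof}

Lemma~\ref{count} also shows that $k(U)=1$ for all but at most $h$ domains.
If no domain has boundary $X$, then a sequence satisfying the double-pass
condition of order $1$ contains each domain only finitely often. The same
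argument then proves Theorem~\ref{curry}.

\subsection{Proof of the Characterization Theorem for Manifolds}

\begin{proof}[Proof of Theorem~\ref{man}]
  By Theorem~\ref{necman}, (1) implies (2), which clearly implies (3).

  Let $x$ be a double-pass point, and let $A_n$ be a crosscut as in
  Definition~\ref{membrane} for $\epsilon=1/n$, with endpoints $a_n,b_n$.
  We claim that a proper subcontinuum $Y$ containing $x$ contains both
  $a_n$ and $b_n$ for only finitely many $n$. Choose an open neighborhood
  $N$ of $Y$ with $X\not\subset\overline N$. For large $n$ we have
  $A_n\subset N^*$. If $a_n,b_n\in Y$, Lemma~\ref{span} gives a membrane
  spanning $A_n$ whose shadow lies in $\overline N$. For large $n$ such a
  shadow is not $1/n$-dense, and the claim follows.

  In particular, no double-pass point is interior, relative to $X$, to a
  proper subcontinuum. If $X=X_1\cup X_2$ is a decomposition, all
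  double-pass points therefore lie in the boundary of $X_1$ relative to
  $X$, which is nowhere dense. So (3) implies (1).

  Finally, suppose that $x$ is a double-pass point and that
  $X=X_1\cup X_2\cup X_3$ is an essential union of subcontinua. For some
  $i$ and $j$ we have $a_n\in X_i$ and $b_n\in X_j$ infinitely often. Then
  $x\in X_i\cap X_j$, and the proper subcontinuum $X_i\cup X_j$
  contradicts the claim. Now apply Theorem~\ref{burgess}.
\end{proof}

\section{Further Results and Questions}\label{sec:julia}

Let $f$ be a rational map of degree $d\ge2$ with Julia set $J$. A point of
$J$ is \emph{buried} if it is on the boundary of no Fatou component. It is
asked in \cite[Question 4.1]{CMT} whether a Julia set with buried points
can be the union of two proper indecomposable subcontinua, or can contain a
proper indecomposable subcontinuum with interior. We show that neither can
happen.

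\begin{theorem}\label{julia}
  If $K\subset J$ is an indecomposable continuum with nonempty interior in
  $J$, then $K=J$.
\end{theorem}

This was known for polynomials \cite{MR,CMR} and for connected Julia sets
without buried points \cite{CMTT}; see \cite{Gom} for a related result on
branched coverings. As in \cite{MR,Gom}, we use internal composants. A
composant $C$ of an indecomposable plane continuum $K$ is \emph{internal}
if every continuum which meets $C$ and is not contained in $K$ meets all
composants of $K$.

\begin{theorem}[Krasinkiewicz \cite{Kra}]\label{kras}
  The union of the composants of a nondegenerate indecomposable plane
  continuum which are not internal is of first category.
\end{theorem}

We combine this with a count of inverse branches due to Lyubich \cite{Lyu}
and to Freire, Lopes and Ma\~n\'e \cite{FLM}.

\begin{lemma}\label{branches}
  Let $D$ be a simply connected domain which meets $J$ and contains no
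  critical value of $f^4$. For $n\ge4$ there are at least $\frac34d^n$
  holomorphic branches of $f^{-n}$ on $D$. The diameters of the images of
  any compact subset of $D$ under such branches tend to $0$ as
  $n\to\infty$.
\end{lemma}

\begin{proof}
  Let $b_n$ be the number of branches, so that $b_4=d^4$. Their images are
  disjoint simply connected domains, at most $2d-2$ of which contain a
  critical value of $f$. Thus $b_{n+1}\ge d(b_n-2d+2)$, and
  $b_n/d^n\ge1-2d^{-3}\ge\frac34$. The last assertion is Fatou's theorem
  that inverse branches on a domain meeting $J$ form a normal family whose
  limits, as $n\to\infty$, are constant \cite[Section 9.2]{Bea}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{julia}]
  Recall from \cite{Bea} that $J$ is perfect and completely invariant, and
  that the preimage of a continuum under a rational map has finitely many
  components. Let $O$ be the interior of $K$ in $J$. There is an iterate
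  $g$ of $f$ with $g(O)=J$.

  \emph{Step 1: sufficiently small subcontinua of $J$ have empty interior
  in $J$.} Otherwise there are continua $L_n\subset J$ with interior which
  converge to a point $g(x)$, where $x\in O$. Choose a disk $G$ about $x$
  on which $g$ is equivalent to a power map, with $G\cap J\subset O$ and
  $K\not\subset G$. For large $n$, the set $G\cap g^{-1}(L_n)$ is a finite
  union of continua and has interior in $J$. One of these continua is then
  a proper subcontinuum of $K$ with interior, which is impossible.

  \emph{Step 2: if a continuum $L\subset J$ contains a nonempty open
  subset of $K$, then $K\subset L$.} Let $P$ consist of the critical
  values of $f^4$ together with one point of $K$. Call a composant of $K$
  \emph{good} if it is internal, misses $P$, and contains no continuum
  separating the sphere.

  Only countably many composants fail the last requirement. For if a
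  proper subcontinuum $Q$ of $K$ separates the sphere, then $K\setminus Q$
  is connected, since it contains a dense composant. So some complementary
  domain of $Q$ misses $K$, and is a complementary domain of $K$ with
  boundary in $Q$. By Theorem~\ref{kras}, the good composants therefore
  have residual union. Any proper subcontinuum of $K$ meeting a good
  composant is nonseparating and misses $P$, so it lies in an open
  topological disk missing $P$.

  Suppose $K\not\subset L$. Let $Q$ be a component of $L\cap K$ meeting a
  good composant, and let $D_1\supset Q$ be an open disk missing $P$.
  Since $Q$ is nowhere dense in $K$, we have $Q\ne L$. Boundary bumping
  gives a continuum $L_1$ with $Q\subsetneq L_1\subset L\cap D_1$. It is
  not contained in $K$, so it meets every composant of $K$.

  Let $K_j=K\setminus B_{1/j}(P)$, and let $Z_j$ be the union of the
  components of $K_j$ which meet $L_1$. The closed sets $Z_j$ cover every
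  good composant. By Baire's theorem, some $Z_j$ contains a nonempty open
  set $O'\subset O$. Take a point of $O'$ in a good composant. Its
  component in $K_j$ lies in an open disk $D_2$ missing $P$, and hence in
  a set $Y\subset D_2$ which is open and closed in $K_j$. Then $Y\cap Z_j$
  has interior in $J$.

  The compact set $L_1\cap Y$ meets only finitely many components $W$ of
  $D_1\cap D_2$. For each of them, let $Y_W$ be the union of the
  components of $Y$ which meet the compact set $L_1\cap Y\cap W$. The sets
  $Y_W$ are compact and their union is $Y\cap Z_j$. So we may fix $W$ such
  that $Y_W$ has interior in $J$.

  A point $w\in W$ has at most $d^n$ preimages under $f^n$, and distinct
  branches of $f^{-n}$ on $D_i$ take distinct values at $w$. By
  Lemma~\ref{branches}, for each $n\ge4$ there are branches $\phi_1$ on
  $D_1$ and $\phi_2$ on $D_2$ which agree at $w$, and hence on all of $W$.
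  Every component of $Y_W$ meets $L_1\cap W$, so
  \[ \phi_1(L_1)\cup\phi_2(Y_W) \]
  is a subcontinuum of $J$. It has interior in $J$, and its diameter tends
  to $0$ as $n\to\infty$. This contradicts Step 1.

  \emph{Step 3.} The set $O\cap g^{-1}(O)$ is a nonempty open subset of
  $K$ contained in $g^{-1}(K)$. Hence one of the finitely many components
  of $g^{-1}(K)$ contains a nonempty open subset of $K$. By Step 2 it
  contains $K$. Therefore $J=g(O)\subset g(K)\subset K$.
\end{proof}

For Julia sets, the characterization thus takes a much simpler form.

\begin{corollary}
  A connected Julia set $J$ is indecomposable if and only if it has a
  double-pass point. If $J$ has buried points, it is indecomposable if and
  only if $\lim\partial U_n=J$ for some sequence $(U_n)$ of Fatou
  components.
\end{corollary}

\begin{proof}
  Necessity follows from Theorems~\ref{necman} and \ref{necsurf}. If $J$
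  has buried points, a sequence with $\lim\partial U_n=J$ has a
  subsequence of distinct terms. So either condition makes $J$ a union of
  at most two indecomposable continua, by Theorem~\ref{man} or
  Theorem~\ref{classical}. One of them has interior in $J$, and
  Theorem~\ref{julia} applies.
\end{proof}

We have not decided whether a rational Julia set can be indecomposable; see
\cite{IPRX} for recent progress. By the corollary, that problem is
equivalent to the following one.

\begin{question}
  Is there a rational map with connected Julia set $J$, and a null
  sequence of crosscuts of its Fatou components, both of whose shadows
  converge to $J$?
\end{question}

\end{document}
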